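\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\G{{\mathcal G}}
\def\W{{\mathcal W}}
\def\E{{\mathcal E}}
\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\bw{{\bf w}}
\def\tO{\widetilde O}
\def\wt{\operatorname{wt}}

\title{The number of regular graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic number of $d$-regular graphs on $n$ vertices with girth greater than $g$, whenever $(d-1)^g\le n/\log^{C}n$ for a suitable constant $C$. For fixed $d$ this doubles the range of $g$ in the formula of McKay, Wormald and Wysocka, and it is best possible apart from the value of $C$. The proof iterates a switching estimate for conditional edge probabilities.
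\end{abstract}

\section{Introduction}

For fixed $d\ge3$, Erd\H{o}s and Sachs~\cite{ES} showed that there are $d$-regular graphs on $n$ vertices with girth $(1-o(1))\log_{d-1}n$. Larger leading constants have been obtained by algebraic constructions, such as that of Lubotzky, Phillips and Sarnak~\cite{LPS}. This paper concerns the number of regular graphs of large girth. Equivalently, we ask for the probability that $\G(n,d)$, a uniformly random $d$-regular graph on $[n]$, has no cycle of length at most $g$.

If $d$ and $g$ are fixed, then the short cycle counts are asymptotically independent Poisson variables~\cite{Bol,Wor}, and this probability is
\begin{equation}\label{poisson}
\exp\Big(-\sum_{r=3}^g\frac{(d-1)^r}{2r}+o(1)\Big).
\end{equation}
In 2004 McKay, Wormald and Wysocka~\cite{MWW} proved~\eqref{poisson} under the assumption $(d-1)^{2g-1}=o(n)$, which for fixed $d$ allows $g$ up to about $\frac12\log_{d-1}n$. To our knowledge no asymptotic formula has been proved in a wider range. Lu and Sz\'ekely~\cite{LuS} gave another proof, using the local lemma, under a slightly stronger assumption. Johnson~\cite{Joh} extended the Poisson approximation in total variation, but such an approximation does not determine the probability of a very rare event. For fixed $d$ and $g=c\log_{d-1}n$ with $1/2\le c<1$, Linial and Simkin~\cite{LS} used a random greedy process to construct $(\Omega(n))^{dn/2}$ graphs of girth at least $g$. This determines their number up to a factor $e^{O(n)}$. We give an asymptotic formula for every $c<1$, and allow $d$ to grow as well.

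Two difficulties arise beyond the range of~\cite{MWW}. The first is precision. The exponent in~\eqref{poisson} is about $(d-1)^g$, up to logarithms, whereas a switching that removes one short cycle creates another with probability of order $(d-1)^{g-1}/n$. Treating this probability as an error term leads exactly to the condition $(d-1)^{2g-1}=o(n)$. The second difficulty is that, as $g$ approaches $\log_{d-1}n$, an unbounded number of powers of $(d-1)^{g-1}/n$ become significant. Expansions of this kind are known in the binomial model (see~\cite{MNPS}), and they contain more and more terms as the parameters grow.

We deal with the first difficulty by an idea that Gao~\cite{Gao} used to sharpen subgraph probabilities in $\G(n,d)$. The expected number of invalid switchings is itself a sum of conditional edge probabilities. Substituting a known estimate for these therefore returns a better estimate. Gao performed this substitution once and remarked that it could be repeated, at the cost of increasingly complicated expressions. (A related fixed point argument is due to Liebenau and Wormald~\cite{LW}.) We repeat it about $\log n$ times, in a model from which short cycles have been excluded.

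What makes this possible, and removes the second difficulty, is that the expression does not change from one round to the next. We index the short cycles that a switching might create by their sequences of turns, rather than by their vertices. By regularity, the set of such sequences is the same in every graph. Apart from one explicit correction they behave as independent events, so the forward and backward switchings fail with almost the same probability. The first instance of this cancellation can be seen in Gao's computation of the variance of the number of triangles. The surviving terms come from configurations in which every edge is covered at least twice, a principle familiar from the work of Puder and Parzanchevski~\cite{PP} on words in random permutations. In the end a single new term has to be added to~\eqref{poisson}.

\section{Main results}\label{sec:results}

Throughout, $d=d(n)\ge3$ and $g=g(n)\ge3$, and $n\to\infty$ with $dn$ even.

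\subsection{The probability of large girth}

Let
\[
\vartheta=\vartheta(n,d,g)=\frac{(d-2)^2}{12dn}\sum_{i,j,k}(d-1)^{i+j+k-1},
\]
where the sum is over ordered triples of positive integers with $3\le\max\{i+j,\,i+k,\,j+k\}\le g$. This is essentially the expected number of theta subgraphs (three internally disjoint paths with common ends) in which all three cycles have length at most $g$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, if $(d-1)^g\log^Cn=o(n)$, then
\[
\pr\big(\G(n,d)\text{ has girth greater than }g\big)
=\exp\Big(-\sum_{r=3}^g\frac{(d-1)^r}{2r}-\vartheta+O\Big(\frac{(d-1)^g\log^Cn}{n}\Big)\Big).
\]
\end{thm}

McKay and Wormald~\cite{MW} proved that for $d=o(\sqrt n)$ the number of labelled $d$-regular graphs is
\[
\frac{(dn)!}{(dn/2)!\,2^{dn/2}(d!)^n}\exp\Big(-\frac{d^2-1}4-\frac{d^3}{12n}+O\Big(\frac{d^2}n\Big)\Big).
\]
Multiplying the two formulae gives the following.

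\begin{cor}\label{cor:count}
Under the hypothesis of Theorem~\ref{thm:main}, the number of $d$-regular graphs on $[n]$ with girth greater than $g$ is
\[
\frac{(dn)!}{(dn/2)!\,2^{dn/2}(d!)^n}\exp\Big(-\sum_{r=1}^g\frac{(d-1)^r}{2r}-\frac{d^3}{12n}-\vartheta+o(1)\Big).
\]
\end{cor}

The largest value of $i+j+k$ in the definition of $\vartheta$ is $\lfloor3g/2\rfloor$, and $O((s+1)^2)$ triples fall short of it by $s$. Hence $\vartheta$ has order $(d-1)^{\lfloor 3g/2\rfloor}/n$, and we can say exactly where the Poisson formula stops being true.

\begin{cor}
Under the hypothesis of Theorem~\ref{thm:main}, formula~\eqref{poisson} holds if and only if $(d-1)^{\lfloor3g/2\rfloor}=o(n)$.
\end{cor}

\begin{remark}
The hypothesis cannot be relaxed by more than a power of $\log n$. Fix $d=6$ and let $g$ be least with $(d-1)^g\ge n\log^3n$. The expression in Corollary~\ref{cor:count} then tends to zero. However, for infinitely many $n$ there is a $6$-regular graph of girth at least $(4/3-o(1))\log_5n$~\cite{LPS}. We have not tried to optimise $C$.
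\end{remark}

\begin{example}
If $d^3\log^Cn=o(n)$, then $\G(n,d)$ is triangle-free with probability
\[
\exp\Big(-\frac{(d-1)^3}6-\frac{d^4}{4n}+o(1)\Big).
\]
The result of~\cite{MWW} requires $d=o(n^{1/5})$. The second term agrees with~\cite{Gao}, where pairs of distinct triangles contribute a main term $-d^4/(2n)$ to the variance. Our theorem does not cover $n^{1/3}\le d\le n^{1/2}$, where we expect further terms to appear.
\end{example}

\subsection{Conditional probabilities under a girth constraint}

We work in the pairing model. There are $n$ {\em cells}, and cell $v$ consists of the {\em points} $(v,i)$ with $i\in\mathbb Z_d$. A {\em partial pairing} $F$ is a set of disjoint pairs of points, regarded also as a multigraph on the cells. Loops and double edges are cycles of length $1$ and $2$. A point not covered by $F$ is {\em free}, and a cell containing a covered point is {\em touched} by $F$.

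Given $t\in(0,1]$, put $t_r=0$ for $r<g$, $t_g=t$, and $t_r=1$ for $r>g$. Define
\[
\wt(F)=\prod_{Q}t_{|Q|},
\]
the product being over the cycles $Q$ of $F$. Let $P$ be a random pairing of all $dn$ points, chosen with probability proportional to $\wt(P)$. When $t=1$ it projects to a uniformly random $d$-regular graph of girth at least $g$. (The existence of such a graph follows from the induction in Section~\ref{sec:count}.) We write $F$ also for the event $F\subseteq P$.

For a multigraph $H$ and cells $u,v$, let
\[
\kappa(H;u,v)=\min_Q\big(|Q|+2\operatorname{dist}_H(\{u,v\},Q)\big),
\]
where $Q$ ranges over the cycles of $H$, and the value is $\infty$ if no cycle can be reached. Note that a closed walk through $u$ or $v$ that uses some edge an odd number of times has length at least $\kappa(H;u,v)$.

\begin{thm}\label{thm:cond}
Assume the hypothesis of Theorem~\ref{thm:main}. Let $|F|\le\log^3n$ and $\pr(F)>0$, and let $\alpha,\beta$ be distinct free points, in cells $a$ and $b$. Put $\tau=\wt(F+\alpha\beta)/\wt(F)$ and $\kappa=\kappa(F+\alpha\beta;a,b)$. Then, uniformly in $t$,
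\[
\pr(\alpha\beta\in P\mid F)=\frac{\tau}{dn}\Big(1+O\Big(\frac{\big(1+(d-1)^{g-\kappa/2}\big)\log^Cn}{n}\Big)\Big).
\]
\end{thm}

In particular the relative error is $n^{-1+o(1)}$ when $\kappa\ge2g$. Theorem~\ref{thm:cond} is proved in Section~\ref{sec:cond}, and Theorem~\ref{thm:main} in Section~\ref{sec:count}.

\section{Proof of Theorem~\ref{thm:cond}}\label{sec:cond}

Let
\[
x=d-1,\qquad \eta=\frac{x^g}{n},\qquad\lambda=\frac{x^g}{dn}.
\]
We write $\tO(f)$ for $O(f\log^cn)$, where $c$ and the implied constant are absolute. The constant $C$ is chosen last, larger than every $c$ that occurs, so that $\tO(\eta)=o(1)$. Note that $g\le\log_2n$. Every partial pairing on which we condition has $O(\log^4n)$ pairs. It is also assumed to have positive probability, and hence girth at least $g$.

\subsection{First estimates}

\begin{lemma}\label{lem:crude}
For free points $\alpha,\beta$ we have $\pr(\alpha\beta\in P\mid F)\le2\tau/(dn)$.
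\end{lemma}

\begin{proof}
Let $P\supseteq F+\alpha\beta$ have positive weight. Choose an ordered pair $\alpha'\beta'$ of $P\setminus F$ whose cells are at distance more than $g$ from $a$ and $b$. Only $O(x^g)=o(n)$ cells are closer, so there are $(1-o(1))dn$ choices. Replace $\alpha\beta,\alpha'\beta'$ by $\alpha\alpha',\beta\beta'$.

A new cycle contains an old path from the cell of $\alpha'$ or $\beta'$ to $a$ or $b$, or else it contains both new pairs and an old path between the cells of $\alpha'$ and $\beta'$. In either case it is longer than $g$. So the new pairing contains $F$ and has weight at least $\wt(P)/\tau$. It determines $P$ and $\alpha'\beta'$, and the lemma follows.
\end{proof}

It follows that a given free point is paired into a touched cell with conditional probability $\tO(1/n)$.

A {\em word} of length $\ell$, where $1\le\ell\le g-1$, is a sequence $w=(s_0,\ldots,s_\ell)$ of nonzero elements of $\mathbb Z_d$. There are $x^{\ell+1}$ of them. The $w$-{\em walk} from a point $\sigma$ adds $s_0$ to the second coordinate, crosses the pair found there, adds $s_1$, and so on. It stops after $\ell$ crossings and the addition of $s_\ell$. This walk does not backtrack, so in a pairing of girth at least $g$ it is a path. We say that it is {\em fresh} over $H$ if its pairs outside $H$ are consecutive and the cells between them are untouched by $H$.

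\begin{lemma}\label{lem:walk}
Condition on $H$.
\begin{itemize}
\item[(a)] $H$ contains $\tO(1)$ paths with at most $g-1$ edges.
\item[(b)] If the $w$-walk from $\sigma$ does not reach $\sigma'$ within $H$, then it ends at $\sigma'$ with probability $\tO(1/(dn))$.
\item[(c)] In the situation of (b), it ends at $\sigma'$ without being fresh with probability $\tO(1/(dn^2))$.
\end{itemize}
If $\sigma\sigma'\in H$ and $\ell=g-1$, the bounds in (b) and (c) carry an extra factor $t$.
\end{lemma}

\begin{proof}
A path with fewer than $g/2$ edges is determined by its ends, and a path with at most $g-1$ edges splits into three such paths. This proves (a).

For (b), fix the position of the last pair of the walk that is not in $H$. The far point of this pair is found by walking backwards from $\sigma'$ in $H$. Expose the earlier pairs and apply Lemma~\ref{lem:crude}. For (c), one of the earlier new pairs must in addition land in a touched cell. Under the final assumption, the last new pair closes a $g$-cycle, so $\tau\le t$.
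\end{proof}

\subsection{The iteration}

For $s\le\log^4n$, let $\omega(s)$ be the least number such that
\begin{equation}\label{omega}
\Big|\frac{dn}{\tau}\,\pr(\alpha\beta\in P\mid F)-1\Big|\le\omega(s)\,\frac{1+x^{g-\kappa/2}}{n}
\end{equation}
for all $F,\alpha,\beta$ with $|F|\le s$ and $\tau>0$. (If $\tau=0$ the theorem is trivial.) Lemma~\ref{lem:crude} gives $\omega(s)\le n$. We will bound $\omega(s)$ in terms of $\omega(s+2g^2)$.

Fix $F,\alpha,\beta$ with $\tau>0$. Let $\alpha',\beta'$ be points in distinct cells $a',b'$ that are untouched by $F+\alpha\beta$, and put
\[
F_1=F+\alpha\beta+\alpha'\beta',\qquad F_2=F+\alpha\alpha'+\beta\beta'.
\]
If $P$ contains $F_1$ or $F_2$, let $P^\circ$ be obtained by deleting the two pairs on $\alpha,\beta,\alpha',\beta'$. Define
\[
W_1=\frac{\wt(P^\circ+\alpha\alpha'+\beta\beta')}{\wt(P^\circ)},\qquad
W_2=\frac{\wt(P^\circ+\alpha\beta+\alpha'\beta')}{\wt(P^\circ)}.
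\]
For any function $N$ of $P^\circ$ we have the switching identity
\begin{equation}\label{switch}
\pr(F_1)\,\ex(NW_1\mid F_1)=\pr(F_2)\,\ex(NW_2\mid F_2).
\end{equation}
Indeed, both sides equal $\sum_{P^\circ\supseteq F}\wt(P^\circ)NW_1W_2$ divided by the total weight of all pairings.

Let $\kappa_1=\kappa(F;a,b)$ and $\kappa_2=\kappa$, so that $\kappa_1\ge\kappa$. Put $\zeta_i=0$ if $F=\emptyset$, and $\zeta_i=(1+x^{g-\kappa_i/2})/n$ otherwise.

\begin{lemma}\label{lem:W}
There is $q=1-o(1)$, depending only on $n,d,g,t$, with the following property. If $|F|\le s$ and $s+2g^2\le\log^4n$, then
\[
\ex(W_1\mid F_1)=q+\tO(\xi_1),\qquad\ex(W_2\mid F_2)=\tau\big(q+\tO(\xi_2)\big),
\]
where $\xi_i=\zeta_i+\lambda/n+\omega(s+2g^2)\,(\eta\zeta_i+\lambda/n)$.
\end{lemma}

We first deduce the theorem. Take $N=1$ in~\eqref{switch} and sum over $\alpha',\beta'$. Any pairing of positive weight containing $F+\alpha\beta$ has $dn(1-\tO(1/n))$ eligible ordered pairs $\alpha'\beta'$. Thus
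\[
\sum\pr(F_1)=dn\,\pr(F+\alpha\beta)\big(1-\tO(1/n)\big),\qquad\sum\pr(F_2)=\pr(F)\big(1-\tO(1/n)\big),
\]
where the second estimate uses Lemma~\ref{lem:crude}. As $dn\,\pr(\alpha\beta\in P\mid F)/\tau\le2$, Lemma~\ref{lem:W} shows that the left side of~\eqref{omega} is $\tO(\xi_1+\xi_2+1/n)$. Hence $\omega(s)=\tO\big(1+\eta\,\omega(s+2g^2)\big)$. For large $n$ this gives
\[
\omega(s)\le\tO(1)+\tfrac12\,\omega(s+2g^2).
\]
Apply this inequality $\lceil\log_2n\rceil$ times, and finish with $\omega\le n$. We obtain $\omega(\log^3n)=\tO(1)$, which is Theorem~\ref{thm:cond}. \qed

\subsection{Proof of Lemma~\ref{lem:W}}\label{sec:W}

We treat both cases together, writing $F_*,\kappa_*,\zeta$ for $F_i,\kappa_i,\zeta_i$, and $\omega'$ for $\omega(s+2g^2)$. All probabilities are conditional on $F_*$. The two pairs of $F_*\setminus F$ are called {\em real}, and the two that the switching would insert are called {\em virtual}. Each virtual pair is ordered as (source, target):
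\[
(\alpha,\alpha'),\ (\beta,\beta')\quad\text{if }F_*=F_1;\qquad(\alpha,\beta),\ (\alpha',\beta')\quad\text{if }F_*=F_2.
\]
From now on a word comes with a {\em type}, which is one of the two virtual pairs. Let $A_w$ be the event that the $w$-walk from the source ends at the target. Such a walk is a path, so it cannot use a real pair. The words for which $A_w$ holds therefore correspond to the cycles of length at most $g$ that the switching creates through exactly one virtual pair. Put $z_w=1-t_{\ell+1}$ for a word of length $\ell$.

Let $\E$ be the event that the switching creates a cycle of length at most $g$ through both virtual pairs. The ends of a real pair are at distance at least $g-1$ in $P^\circ$. So $\E$ requires disjoint paths in $P^\circ$ from $a$ to $b'$ and from $b$ to $a'$, with at most $g-2$ edges in total. By Lemma~\ref{lem:walk}(b),
\begin{equation}\label{both}
\pr(\E)=\tO\big(x^g/(dn)^2\big)=\tO(\lambda/n).
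\end{equation}
Let $\W$ be the set of words that do not reach their target within $F$, and put
\[
Y=\prod_{w\in\W}(1-z_w1_{A_w}).
\]
Then $W_1=Y+O(1_\E)$ and $W_2=\tau(Y+O(1_\E))$. It remains to estimate $\ex Y$.

\medskip\noindent{\bf Standard tuples.}
For a word $w$ of length $\ell$, let $h_F(w)\le\ell$ be the number of crossings that its walk from the source makes within $F$ before leaving $F$. Define $h'_F(w)$ in the same way, walking backwards from the target. For two words of the same type, let $h(w,w')$ and $h'(w,w')$ be the numbers of common initial and common final letters, each capped at the smaller of the two lengths. Both are $0$ for words of different types.

For a tuple $\bw=(w_1,\ldots,w_j)$ with lengths $\ell_1,\ldots,\ell_j$, set
\[
h_i=\max\{h_F(w_i),\,h(w_i,w_k):k<i\},\qquad h'_i=\max\{h'_F(w_i),\,h'(w_i,w_k):k<i\},
\]
\[
m_i=\ell_i-h_i-h'_i,\qquad\Gamma(\bw)=\sum_{i=1}^j(g-m_i).
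\]
We expect $m_i$ to be the number of new pairs needed for $w_i$. The sum $\sum(\ell_i-h_i)$ counts the distinct initial segments of the walks that are not contained in $F$, and similarly for $h'_i$. So $\Gamma$ does not depend on the order of the words. Each term of $\Gamma$ is at least $1$, and $\Gamma$ is superadditive under concatenation of tuples.

\begin{definition}
A word is {\em good} if, as a tuple by itself, it has $m_1\ge1$ and $\Gamma<\kappa_*/2$. A tuple is {\em standard} if its words are good and $\Gamma(\bw)\le g$.
\end{definition}

Subtuples of standard tuples are standard, and a standard tuple has at most $g$ words. If $j\ge2$, then $m_j\ge g-\Gamma+j-1\ge1$, whichever word is placed last. In particular the words of a standard tuple are distinct members of $\W$.

For words $w,w'$ of the same type, with lengths $\ell,\ell'$, let
\[
r=\ell-h(w,w')-h'(w,w'),\qquad r'=\ell'-h(w,w')-h'(w,w').
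\]
Put $y(w,w')=1-t_{r+r'}$ if $r,r'\ge1$. Put $y(w,w')=0$ in all other cases, including words of different types. Our approximation to the probability that all of $A_{w_1},\ldots,A_{w_j}$ hold is
\[
\pi(\bw)=(dn)^{-j}\Big(1-\sum_{i<k}y(w_i,w_k)\Big).
\]
Give each $j$-tuple {\em mass} $(4/(dn))^j$. Thus $|\pi(\bw)|$ is at most the mass of $\bw$, and the single words have total mass $O(\lambda)$. Call a nonstandard tuple {\em minimal} if it becomes standard when its last word is deleted.

\begin{claim}\label{claim:count}
For $j\le g+1$, the $j$-tuples with all $m_i\ge1$ and a given value of $\Gamma$ have total mass at most $(\tO(\eta))^jx^{-\Gamma}$. The minimal nonstandard tuples have total mass $\tO(\zeta+\lambda/n)$.
\end{claim}

\begin{claim}\label{claim:structure}
Let $\bw$ be standard. Starting from $F_*$, the walks of $w_1,\ldots,w_j$ can be added in turn so that each is fresh and ends at its target. The resulting partial pairing $H=H(\bw)$ is unique up to relabelling the new cells and points, it does not depend on the order of the words, and the $i$th walk adds $m_i$ pairs. Moreover:
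\begin{itemize}
\item[(a)] $\wt(H)/\wt(F_*)=1-\sum_{i<k}y(w_i,w_k)$.
\item[(b)] If $\wt(H)>0$, no word of $\W$ other than $w_1,\ldots,w_j$ reaches its target within $H$.
\item[(c)] If $\wt(H)>0$ and the last new pair of the $j$th walk joins cells $u$ and $v$, then
\[
1+x^{g-\kappa(H;u,v)/2}\le2Mx^{\Gamma(\bw)},
\]
where $M=1/x$ if $F=\emptyset$, and $M=n\zeta$ otherwise.
\end{itemize}
\end{claim}

We complete the proof of the lemma before proving the claims.

\medskip\noindent{\bf Substituting the previous estimate.}
For standard $\bw$, let $B_\bw$ be the event that all $A_{w_i}$ hold and that the walks form a copy of $H(\bw)$ together with $F_*$. Expose the walks in order. Each new pair of a walk, except the last, only has to land in an untouched cell. This has probability $1-\tO(1/n)$. To the last new pair we apply~\eqref{omega}, at a stage when fewer than $s+2g^2$ pairs are known.

By Claim~\ref{claim:structure}(a), the product of the $j$ main terms $\tau/(dn)$ is $\pi(\bw)$. By Lemma~\ref{lem:crude}, each factor is at most twice its main term. Applying Claim~\ref{claim:structure}(c) to each initial segment of $\bw$, we get
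\[
|\pr(B_\bw)-\pi(\bw)|\le\Big(\frac4{dn}\Big)^j\,\tO\Big(\frac1n+\frac{\omega'Mx^{\Gamma(\bw)}}n\Big).
\]
(If $\wt(H)=0$, both terms on the left vanish.) Summing with Claim~\ref{claim:count}, and using $\eta M/n=O(\eta\zeta+\lambda/n)$, gives
\begin{equation}\label{sumstd}
\sum_{\bw\text{ standard}}|\pr(B_\bw)-\pi(\bw)|=\tO\big(\lambda/n+\omega'(\eta\zeta+\lambda/n)\big).
\end{equation}
Every nonstandard tuple begins with a minimal one, so also
\begin{equation}\label{sumnon}
\sum_{\bw\text{ nonstandard}}|\pi(\bw)|=\tO(\zeta+\lambda/n).
\end{equation}

Call a tuple $\bw$ of distinct words of $\W$ an {\em exception} if the following hold: $\bw'=(w_1,\ldots,w_{j-1})$ is standard, $B_{\bw'}$ and $A_{w_j}$ occur, and either $\bw$ is nonstandard or $B_\bw$ fails. Let $R$ be the number of exceptions. We have $\pr(B_{\bw'})\le(2/(dn))^{j-1}$ by Lemma~\ref{lem:crude}. By Claim~\ref{claim:structure}(b), the word $w_j$ does not reach its target within $H(\bw')$. Use Lemma~\ref{lem:walk}(b) and Claim~\ref{claim:count} when $\bw$ is nonstandard, and Lemma~\ref{lem:walk}(c) otherwise. This gives
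\begin{equation}\label{exceptions}
\ex R=\tO(\zeta+\lambda/n).
\end{equation}

\medskip\noindent{\bf Inclusion--exclusion.}
Order $\W$ linearly, and let $Y_{<w}$ be the part of the product $Y$ over the words preceding $w$. Then
\[
Y=1-\sum_{w}z_w1_{A_w}Y_{<w},\qquad Y_{<w}=1-\sum_{w'<w}z_{w'}1_{A_{w'}}Y_{<w'}.
\]
Substitute the second identity repeatedly into the first, but stop expanding a term as soon as its tuple of words is an exception. A stopped term has absolute value at most $1$. Writing $z_\bw=\prod_i z_{w_i}$, we obtain
\begin{equation}\label{IE}
Y=\sum_{j\ge0}\frac{(-1)^j}{j!}\sum_{\substack{\bw\text{ standard}\\|\bw|=j}}z_\bw1_{B_\bw}+O(R).
\end{equation}
Define
\[
\Lambda_1=\frac1{dn}\sum_wz_w,\qquad\Lambda_2=\frac1{(dn)^2}\sum_{w,w'}z_wz_{w'}\,y(w,w'),
\]
where the sums run over all words of both types. These numbers depend only on $n,d,g,t$, and both are $O(\lambda)$. The sum of $z_\bw\pi(\bw)$ over all $j$-tuples is $\Lambda_1^j-\binom j2\Lambda_1^{j-2}\Lambda_2$. By \eqref{sumstd}--\eqref{IE},
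\[
\ex Y=q+\tO\big(\zeta+\lambda/n+\omega'(\eta\zeta+\lambda/n)\big),\qquad\text{where}\quad q=e^{-\Lambda_1}(1-\Lambda_2/2).
\]
Together with~\eqref{both}, this proves Lemma~\ref{lem:W}. \qed

\medskip
{\em Proof of Claim~\ref{claim:count}.}
Given the earlier words, there are $\tO(1)$ choices for the type of $w_i$ and for $\ell_i,h_i,h'_i$. The first $h_i$ letters of $w_i$ follow an earlier word or a path in $F$. By Lemma~\ref{lem:walk}(a) there are $\tO(1)$ choices for them, and likewise for the last $h'_i$ letters.

If $m_i\ge1$, then $m_i+1$ letters remain. So $w_i$ contributes a factor $\tO(x^{m_i+1}/(dn))=\tO(\eta x^{-(g-m_i)})$ to the mass, which proves the first assertion. If $m_i\le0$, then at most one letter remains and the factor is $\tO(1/n)$.

In particular, the words that are not good have mass $\tO((1+x^{g-\kappa_*/2})/n)$. There are none if $F=\emptyset$, since then $m_1=\ell_1$ and $\kappa_*=\infty$. Hence the minimal tuples whose last word is not good have mass $\tO(\zeta)$. The other minimal tuples have $j\ge2$ and $\Gamma\ge g+1$. Those with $m_j\le0$ have mass $\tO(\lambda/n)$. The rest have mass $\tO(\eta^2x^{-g-1})=\tO(\lambda/n)$. \qed

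\medskip
{\em Proof of Claim~\ref{claim:structure}.}
A {\em stem} is an initial or final segment of one of the walks that lies in $F$. Nontrivial stems start at $\alpha$ or $\beta$. Any two stems have at most $g-2$ edges in total. For stems of different words this follows from $\Gamma\le g$, and for the two ends of one word it follows from goodness. Since $F+\alpha\beta$ has girth at least $g$, the stems from $\alpha$ and the stems from $\beta$ form two vertex-disjoint trees, in which distinct stems end in distinct cells. The walks therefore leave $F$ at free points of $F_*$, and do so at the same point only when they have followed the same stem.

Now attach, as pendant trees on new cells, the further initial and final segments that are shared by at least two words. What remains of $w_i$ is a path with $m_i^*\ge1$ edges, where $m_i^*$ is the value of $m_j$ when $w_i$ is placed last. Add this path on new cells and call it the {\em bridge} of $w_i$. The result is $H$. In it, two walks have only their common initial and final segments in common. This proves the assertions preceding (a).

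Call the edges of $F$ and the four real and virtual pairs {\em old}, and call the other edges of $H$ {\em new}. The four pairs form a $4$-cycle $S$. Let $C_i$ be the cycle made of the $i$th walk and its virtual pair, so that $|C_i|\le g$. We consider cycles $Q$ of two kinds. Either $Q$ lies in $H$, or $Q$ is a {\em link}, meaning that it consists of one virtual pair and a path of $H$ containing no real pair.

Suppose that the set $I$ of words whose bridges lie in $Q$ is nonempty, and let $\Gamma_I\le\Gamma(\bw)\le g$ be the value of $\Gamma$ on that subtuple. Let $Z$ be the sum modulo $2$ of $Q$ and the $C_i$ with $i\in I$. It has even degrees and contains no bridge. Hence it contains no edge of a pendant tree either, and consists of old edges. So each of the $|I|g-\Gamma_I$ new edges on the walks of $I$ lies in at least two of these $|I|+1$ cycles. Let $U$ be the total number of old edges on these cycles, counted with multiplicity. Then $2(|I|g-\Gamma_I)+U\le|I|g+|Q|$, that is,
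\begin{equation}\label{double}
2\Gamma_I\ge|I|g-|Q|+U.
\end{equation}
The virtual pairs give $U\ge|I|$. If $Z\notin\{\emptyset,S\}$, then $Z\cap F$ contains a cycle or an $a$--$b$ path, and so $U\ge|I|+g-1$.

\smallskip
{\em Case 1: $I=\{i\}$ and $Q\ne C_i$.} The cycles $Q$ and $C_i$ have the same new edges. Their old parts are therefore two different paths with the same ends. We check that $U\ge\kappa_*$.
\begin{itemize}
\item Let $F_*=F_1$. The source and target lie in different components of $F_1$, so $Q$ is a link. Deleting the virtual pair from both paths leaves a closed walk in $F$ through $a$ or $b$ that uses some edge an odd number of times. So $U\ge\kappa_1$.
\item Let $F_*=F_2$ and let $w_i$ have type $(\alpha,\beta)$. The two paths form such a closed walk in $F+\alpha\beta$ through $a$. So $U\ge\kappa_2$.
\item Let $F_*=F_2$ and let $w_i$ have type $(\alpha',\beta')$. Then $Q$ contains both real pairs and an $a$--$b$ path in $F$. Again $U\ge\kappa_2$.
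\end{itemize}
By~\eqref{double},
\begin{equation}\label{one}
2\Gamma_I\ge g-|Q|+\kappa_*.
\end{equation}
Since $w_i$ is good, $|Q|>g$. In particular this case does not occur when $F=\emptyset$.

\smallskip
{\em Case 2: $|I|\ge2$.} By~\eqref{double},
\begin{equation}\label{two}
\Gamma_I\ge g+1-|Q|/2.
\end{equation}
Suppose that $|Q|\le g$. As $\Gamma_I\le g$, inequality~\eqref{double} forces $|I|=2$ and $U\le g$. Hence $Z\in\{\emptyset,S\}$, and $Z$ has an even number of virtual pairs. So $Q$ is not a link. If the two words had different types, then $Z=S$, and $Q$ would contain both real pairs and all $2g-\Gamma_I\ge g$ new edges of the two walks. This is impossible. Thus the two words $w_i,w_k$ have the same type, $Z=\emptyset$, and $Q=C_i+C_k$. The length of this cycle is the number $r+r'$ in the definition of $y(w_i,w_k)$.

\smallskip
The two cases show that the only links of length at most $g$ that use a bridge are the $C_i$. This proves (b). They also show that every cycle of $H$ of length at most $g$ that is not in $F_*$ has the form $C_i+C_k$. To prove (a), it is enough to show that there is at most one such cycle.

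Two such cycles coming from disjoint pairs of words would give $\Gamma\ge g+2$, by~\eqref{two} and superadditivity. Suppose instead that $C_i+C_k$ and $C_i+C_{k'}$ both have length at most $g$. Then
\[
g-\ell_k+h(w_i,w_k)+h'(w_i,w_k)\ge g-\ell_k+\frac{\ell_i+\ell_k-g}2\ge\frac{\ell_i+1}2,
\]
and the same holds for $k'$. Placing $w_i$ first gives $\Gamma\ge(g-\ell_i)+(\ell_i+1)>g$. Both possibilities are excluded, and (a) follows.

For (c), note first that $Mx^\Gamma\ge1$. So we may assume that $L=\kappa(H;u,v)$ is finite, and it suffices to prove that $x^{g-L/2}\le Mx^\Gamma$. Write $L=|Q|+2|T|$, where $Q$ is a cycle of $H$ and $T$ is a shortest path from $\{u,v\}$ to $Q$. Let $v$ be the end of the last new pair that is nearer to the target. If $Q$ uses a bridge, then~\eqref{one} gives $x^{g-L/2}\le x^{g-\kappa_*/2}x^\Gamma$ with $F\neq\emptyset$, or~\eqref{two} gives $x^{g-L/2}\le x^{\Gamma-1}$. Either bound is enough.

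Otherwise $Q\subseteq F_*$, so $F\ne\emptyset$ and $M=1+x^{g-\kappa_*/2}$. If $T$ starts at $u$ or uses an edge of a bridge, then some bridge has at most $|T|+1\le L/2$ edges. Placing that word last gives $\Gamma\ge g-L/2$, as required. In the remaining case $T$ starts at $v$ and avoids the bridges. This is impossible for $F_1$, since the component of $F_1$ containing the targets is a single edge. For $F_2$ it gives $\operatorname{dist}_F(b,Q)\le|T|+h'_j$. Therefore $\kappa_*\le L+2h'_j\le L+2\Gamma$, which again is enough. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:count}

Let $X_g$ be the number of $g$-cycles of $P$. Write $\bar t_r=1-t_r$.

\begin{lemma}\label{lem:mean}
Uniformly for $t\in(0,1]$,
\[
\frac{\ex X_g}{t}=\frac{x^g}{2g}+\frac{(x-1)^2}{4dn}\sum_{\substack{p,r,r'\ge1\\p+r=g}}x^{p+r+r'-1}\,\bar t_{p+r'}\,\bar t_{r+r'}+\tO(\eta).
\]
\end{lemma}

We first derive the theorem. Let $\Phi(t)$ be the total weight of all pairings. This is a polynomial in $t$. Its values $\Phi(1)$ and $\Phi(0)$ count the pairings of girth at least $g$ and of girth greater than $g$, respectively. Suppose that $\Phi(1)>0$. Since $t\Phi'(t)/\Phi(t)=\ex X_g$,
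\[
\log\frac{\Phi(0)}{\Phi(1)}=-\int_0^1\frac{\ex X_g}t\,dt.
\]
The integral is finite by Lemma~\ref{lem:mean}, so $\Phi(0)>0$.

Consider a triple $(p,r,r')$ whose three pairwise sums are at most $g$, with exactly $k\ge1$ of them equal to $g$. If $p+r=g$, then $\bar t_{p+r'}\bar t_{r+r'}=(1-t)^{k-1}$, which has integral $1/k$. Triples with a pairwise sum exceeding $g$ contribute nothing. Averaging over the three choices of the distinguished sum, we obtain
\[
\log\frac{\Phi(0)}{\Phi(1)}=-\frac{x^g}{2g}-\frac{(x-1)^2}{12dn}\sum_{\max\{p+r,\,p+r',\,r+r'\}=g}x^{p+r+r'-1}+\tO(\eta).
\]
Apply this successively with $3,4,\ldots,g$ in place of $g$. At the first step $\Phi(1)$ counts the simple pairings, and is positive. At each later step its positivity comes from the step before. Every $d$-regular graph arises from $(d!)^n$ pairings, so the sum of these estimates is Theorem~\ref{thm:main}. \qed

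\medskip
{\em Proof of Lemma~\ref{lem:mean}.}
Take $\alpha,\beta,\alpha',\beta'$ in four distinct cells, and use~\eqref{switch} with $F=\emptyset$. Let $N$ be the number of words of length $g-1$ whose walk from $\alpha$ reaches $\beta$ within $P^\circ$. By symmetry $\pr(F_1)=\pr(F_2)$, so
\begin{equation}\label{top}
\ex(NW_1\mid F_1)=\ex(NW_2\mid F_2).
\end{equation}
By Theorem~\ref{thm:cond}, every value of $\omega$ used below is $\tO(1)$.

On the left side, condition on a path $F'$ counted by $N$. By Lemma~\ref{lem:walk}, the expected number of such paths is $\tO(t\lambda)$, and the expected number that pass through $a'$ or $b'$ is $\tO(t\lambda/n)$. For each of the others, apply Lemma~\ref{lem:W} with $F'$ in place of $F$. A path has no cycles, so $\kappa_1=\infty$ and $\xi_1=\tO(1/n)$. Consequently
\begin{equation}\label{left}
\ex(NW_1\mid F_1)=q\,\ex(N\mid F_1)+\tO(t\lambda/n).
\end{equation}

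On the right side we use the notation of Section~\ref{sec:W}, with $F_*=F_2$ and $\zeta=0$. Let $w_0$ range over the $x^g$ words of type $(\alpha,\beta)$ and length $g-1$. Then
\[
NW_2=t\sum_{w_0}1_{A_{w_0}}\prod_{w\ne w_0}(1-z_w1_{A_w})+O(tN1_\E).
\]
After the two paths responsible for $\E$ have been exposed, the conditional expectation of $N$ is $\tO(1)$, by Lemma~\ref{lem:walk}(a,b). So $\ex(N1_\E)=\tO(\lambda/n)$, as in~\eqref{both}.

Expand each product as in~\eqref{IE}, with $w_0$ as the first word of every tuple. The errors are bounded by~\eqref{sumstd}--\eqref{exceptions}, and total $\tO(\lambda/n)$. Put
\[
\Lambda'=\frac1{(dn)^2}\sum_{w_0,w}z_w\,y(w_0,w).
\]
Then
\begin{align}
\frac1t\,\ex(NW_2\mid F_2)
&=\sum_{j\ge0}\frac{(-1)^j}{j!}\Big(\lambda\Lambda_1^j-j\Lambda_1^{j-1}\Lambda'-\binom j2\lambda\Lambda_1^{j-2}\Lambda_2\Big)+\tO(\lambda/n)\notag\\
&=q\lambda+e^{-\Lambda_1}\Lambda'+\tO(\lambda/n).\label{right}
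\end{align}

We next count the pairs of words in $\Lambda'$ and $\Lambda_2$. Consider two words of a given type with $r,r'\ge1$, and let $p=h+h'+1$, where $h$ and $h'$ are their numbers of common initial and final letters. Given $p$, there are $p$ choices for $(h,h')$. The words share $p-1$ letters, and their middle parts differ in the first letter and in the last. So there are $p\,x^{p+r+r'-1}(x-1)^2$ ordered pairs with parameters $(p,r,r')$. Their lengths are $p+r-1$ and $p+r'-1$. Symmetrising in $p$ and $r$ replaces the factor $p$ by $g/2$, and gives
\begin{equation}\label{Lprime}
\Lambda'=\frac{g(x-1)^2}{2(dn)^2}\sum_{\substack{p,r,r'\ge1\\p+r=g}}x^{p+r+r'-1}\,\bar t_{p+r'}\,\bar t_{r+r'}.
\end{equation}
Only triples with $p+r+r'\le3g/2$ contribute to $\Lambda'$ or $\Lambda_2$. Both are therefore $\tO(x^{3g/2-1}/n^2)$, and $\Lambda'\Lambda_2=\tO(\lambda/n)$. Combining \eqref{top}--\eqref{right} now yields
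\[
\ex(N\mid F_1)=t\big(\lambda+\Lambda'+\tO(\lambda/n)\big).
\]

Finally, sum over the ordered choices of $\alpha,\beta,\alpha',\beta'$. We have $\sum\pr(F_1)=(dn)^2(1+O(1/n))$. A $g$-cycle is counted by $N1_{F_1}$ for $2g$ choices of $\alpha\beta$, and for each of these for $dn(1+\tO(1/n))$ choices of $\alpha'\beta'$. Hence
\[
\frac{\ex X_g}t=\frac{dn}{2g}\big(\lambda+\Lambda'+\tO(\lambda/n)\big).
\]
Since $dn\lambda=x^g$, the lemma follows from~\eqref{Lprime}. \qed

\end{document}
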